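\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\n}{\nabla}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Ground states of a Gauged Nonlinear Schr\"odinger Equation]{Ground states of a Gauged Nonlinear Schr\"odinger Equation: existence, symmetry breaking and vortices}
\author{Claude}
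\date{Autonomous unpublished manuscript}
\keywords{Gauged Schr\"odinger equations, Chern--Simons theory, symmetry breaking, vortices, concentration compactness.}
\subjclass[2020]{35J20, 35Q55, 35B06.}

\begin{document}

\begin{abstract}
We study the Chern--Simons--Schr\"odinger energy in dimension 2, with a power nonlinearity $1<p<3$ and without any symmetry assumption. Ground states of prescribed mass were known to exist only for small mass, where they are radial. We prove that they exist and form a stable set for every large mass, and for every mass if $p<2$. Every ground state of large mass $M$ has of the order of $M$ distinct vortices, so it is not radial. This answers a question and proves a conjecture of Gou and Zhang. We also show that the threshold frequency for the boundedness of the action is strictly larger than the one known in the radial case.
\end{abstract}

\maketitle

\section{Introduction}

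The subject of this paper is the gauged Nonlinear Schr\"odinger Equation of Jackiw and Pi \cite{JP}:
\begin{equation}\label{css}
\begin{array}{l}
iD_0\phi+(D_1D_1+D_2D_2)\phi+|\phi|^{p-1}\phi=0,\\[2pt]
\partial_0A_1-\partial_1A_0=\im(\bar\phi D_2\phi),\qquad
\partial_0A_2-\partial_2A_0=-\im(\bar\phi D_1\phi),\\[2pt]
\partial_1A_2-\partial_2A_1=\frac12|\phi|^2 .
\end{array}
\end{equation}
The unknowns are a field $\phi:\R\times\R^2\to\C$ and a real gauge potential $A_\mu$, and $D_\mu=\partial_\mu+iA_\mu$. Throughout the paper,
\[
p\in(1,3),\qquad s=\frac{p-1}{2}\in(0,1).
\]

A standing wave is a solution $\phi=e^{i\om t}u(x)$ whose gauge potential does not depend on time. In the Coulomb gauge $(A_1,A_2)=A_u$, where
\[
A_u=A[|u|^2],\qquad A[f]=K*f,\qquad K(x)=\frac{x^\perp}{4\pi|x|^2},\qquad x^\perp=(-x_2,x_1).
\]
Set $D_A=\n+iA$. Standing waves correspond to critical points in $H^1=H^1(\R^2;\C)$ of the functional $I_\om$ given by
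\[
T(u)=\int|D_{A_u}u|^2,\qquad E(u)=\frac12T(u)-\frac1{p+1}\int|u|^{p+1},\qquad I_\om(u)=E(u)+\frac\om2\int|u|^2 .
\]
A \emph{ground state} of mass $M$ is a minimizer for
\[
\cE(M)=\inf\Big\{E(u):\ u\in H^1,\ \int|u|^2=M\Big\}.
\]
It is a critical point of $I_\om$ for some $\om$, which we call its frequency.

Most of the known results concern fields $u=U(r)e^{-iN\theta}$, with a single vortex of order $N\ge0$ at the origin. For them,
\[
T(u)=\int|\n U|^2+\frac{(h_U-N)^2}{r^2}U^2,\qquad h_U(r)=\frac12\int_0^r tU^2(t)\,dt .
\]
Solutions of this form were found by Byeon, Huh and Seok \cite{BHS,BHS2}. The global behavior of $I_\om$ on this class was described by Pomponio and Ruiz \cite{PR} for $N=0$, and by Jiang, Pomponio and Ruiz \cite{JPR} for $N>0$. There is an explicit $\om_0>0$, the same for all $N$, such that the restricted functional is bounded from below if and only if $\om\ge\om_0$. At $\om=\om_0$ its infimum is negative.

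In those papers the symmetry and the vortex are prescribed. One would like to know what the energy selects when nothing is prescribed. Gou and Zhang \cite{GZ} proved that for small $M$ ground states exist, form a stable set, and are radial. For large $M$ they left open both the existence of ground states and the compactness of minimizing sequences, and they conjectured that ground states, if they exist, break the symmetry (see \cite[Section 1]{GZ}).

There is also evidence that vortices appear by themselves. For a trapped gas with the same kinetic energy $T$, vortex lattices are observed numerically \cite{CDLR,AEG}; see also \cite{KLN}. In the self-dual case $p=3$ the minimizers are explicit, and their zeros can be counted \cite{JP,ALN}. However, that family contains fields with radial modulus for each admissible mass. We know of no previous proof that the energy forces a ground state to have many distinct vortices.

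Our aim is to settle these questions for $p\in(1,3)$. The first result concerns existence.

\begin{theorem}\label{teo1}
There is a compact, nowhere dense set $\cZ\subset(0,+\infty)$, which is empty if $p<2$, such that the following holds for every positive $M\notin\cZ$, and in particular for every large $M$:
\begin{enumerate}[label=(\roman*)]
\item every minimizing sequence for $\cE(M)$ is relatively compact in $H^1$ up to translations, so the set $\mathcal G_M$ of ground states is not empty;
\item $\mathcal G_M$ is stable: given $\e>0$, any $H^1$ solution of \eqref{css} in the Coulomb gauge which conserves mass and energy, and starts close enough to $\mathcal G_M$, stays within distance $\e$ of $\mathcal G_M$ in $H^1$.
\end{enumerate}
\end{theorem}

For the Cauchy problem we refer to \cite{GZ}. We do not know whether $\cZ$ is empty when $2\le p<3$. The only obstruction in our proof is the possible existence of ground states of frequency zero.

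To state the other results we need to count vortices. Let $u$ be continuous and $\delta\ge0$. A \emph{vortex of $u$ at level $\delta$} is a closed region bounded by a smooth Jordan curve along which $|u|>\delta$ and $u$ has negative degree. Each vortex contains a zero of $u$. We denote by $n_\delta(u)$ the supremum of the number of pairwise disjoint vortices at level $\delta$. Thus a multiple vortex point counts only once. We also set
\begin{equation}\label{omegas}
\om_B=\frac{3-p}{p+1}\Big(\frac{2(p-1)}{p+1}\Big)^{\frac{p-1}{3-p}},\qquad \om_v=(1-0.074\,s)\,\om_B .
\end{equation}

\begin{theorem}\label{teo2}
The limit $\om_*=-\lim_{M\to+\infty}2\cE(M)/M$ exists, and
\[
\om_0<\om_v<(1-0.071\,s)\,\om_B<\om_*\le\om_B .
\]
Moreover:
\begin{enumerate}[label=(\roman*)]
\item if $\om<\om_*$, then $I_\om$ is unbounded from below on $H^1$;
\item if $\om=\om_*$, then $I_\om(u)>0$ for all $u\ne0$;
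\item if $\om>\om_*$, then $I_\om$ is also coercive;
\item there is $C>0$ such that every continuous $u\in H^1$ satisfies
\[
I_{\om_v}(u)\ge-C\,\big(n_0(u)-1\big)_+ .
\]
\end{enumerate}
\end{theorem}

For instance, if $p=2$ then $\om_0=2/(5\sqrt{15})\approx0.103$ (see \cite{PR}), whereas $0.214<\om_*<0.223$. For $\om\in[\om_v,\om_*)$ the functional is unbounded from below, but only along sequences whose number of vortices diverges.

\begin{theorem}\label{teo3}
There exist $M_0,\delta,c,C>0$, depending only on $p$, such that every ground state $u$ of mass $M\ge M_0$ satisfies
\[
cM\le n_\delta(u)\le CM .
\]
In particular, $|u|$ is not radially symmetric about any point, and $u$ is not a constant multiple of a real function.
\end{theorem}

Let us comment on the proofs. Theorem \ref{teo1} requires the strict subadditivity of $\cE$, which does not follow from scaling. We obtain it from the exponentially small attraction between two distant ground states. This idea is taken from the work of Gontier, Lewin and Nazar \cite{GLN} on orthonormal systems. Here we must also remove the long-range magnetic interaction, which we do by local changes of gauge (compare \cite{CLR}), and we must know that the frequency is positive. The latter follows from an upper bound on $\cE''$ that tends to zero for large mass (Proposition \ref{concave}).

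The main new tool for Theorems \ref{teo2} and \ref{teo3} is Proposition \ref{fund}, which improves the Bogomolny inequality for fields with few vortices. Its proof is inspired by the method of interior parallels of Makai, P\'olya and Payne--Weinberger (see \cite{Polya,Hersch}). We use parallels in the degenerate metric $|u|^2|dx|$, together with a form of the Fiala--Hartman inequality \cite{Fiala,Hartman}. We then show that a suitable periodic solution of the Liouville equation, of the kind studied in \cite{Olesen,ACSV}, has less energy per unit mass than any field with few vortices.

Section 2 collects notation and preliminary results. Theorem \ref{teo1} is proved in Section 3, and Theorems \ref{teo2} and \ref{teo3} in Section 4.

\section{Preliminaries}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^2)$, and $\n^\perp=(-\partial_2,\partial_1)$. The letters $C,c$ denote positive constants, which may depend on $p$ and vary between occurrences. A \emph{hole} of a planar open set is a bounded component of its complement.

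By the Hardy--Littlewood--Sobolev inequality, and since $K\in L^{3/2}+L^3$,
\begin{equation}\label{hls}
\|A[f]\|_4\le C\|f\|_{4/3},\qquad \|A[f]\|_\infty\le C(\|f\|_{3/2}+\|f\|_3).
\end{equation}
In the second case $A[f]$ is continuous and vanishes at infinity. It follows that $E$ is of class $C^1$ on $H^1$ and Lipschitz on bounded sets. It is invariant under translations and rotations. The Gagliardo--Nirenberg inequality and the diamagnetic inequality $\|\n|u|\|_2^2\le T(u)$ give
\begin{equation}\label{H1}
\|A_uu\|_2\le C\|u\|_2^2\,T(u)^{1/2},\qquad \|\n u\|_2\le(1+C\|u\|_2^2)\,T(u)^{1/2}.
\end{equation}
The Bogomolny inequality (see \cite{JP,ALN}) states that
\begin{equation}\label{bog}
T(u)\ge\frac12\int|u|^4\qquad\hbox{for all }u\in H^1 .
\end{equation}
If $u$ has mass $M$, H\"older's inequality then yields $\int|u|^{p+1}\le M^{1-s}(2T(u))^s$. Hence $E(u)\ge\frac14T(u)-CM$, and
\begin{equation}\label{apriori}
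E(u)\le0\quad\Longrightarrow\quad T(u)+\int|u|^4+\int|u|^{p+1}\le CM .
\end{equation}

\begin{lemma}\label{gauge}
Let $\phi\in H^1$ have compact support in a disc $B$, and let $\tilde A\in L^\infty(B;\R^2)$ satisfy $\curl\tilde A=\frac12|\phi|^2$ in $B$. Then there is $u\in H^1$ with $|u|=|\phi|$ and $T(u)=\int|D_{\tilde A}\phi|^2$.
\end{lemma}

\begin{proof}
We have $\tilde A-A_\phi=\n\vartheta$ in $B$, with $\vartheta$ Lipschitz. Take $u=e^{i\vartheta}\phi$.
\end{proof}

\begin{lemma}\label{split}
If $u_k\rightharpoonup u$ in $H^1$, then $E(u_k)=E(u)+E(u_k-u)+o(1)$.
\end{lemma}

\begin{proof}
For $2\le q<\infty$, the sequence $v_k=u_k-u$ is bounded in $L^q$ and tends to zero in $L^q_{loc}$. By \eqref{hls},
\[
A_{u_k}-A_u-A_{v_k}=2A[\re(\bar uv_k)]\to0\ \hbox{ in }L^4,\qquad A_uv_k\to0\ \hbox{ in }L^2 .
\]
Moreover $A_{v_k}$ is uniformly bounded and tends to zero pointwise, so $A_{v_k}u\to0$ in $L^2$. Therefore $D_{A_{u_k}}u_k=D_{A_u}u+D_{A_{v_k}}v_k+o(1)$ in $L^2$, and $D_{A_{v_k}}v_k\rightharpoonup0$. This splits $T$. The Brezis--Lieb lemma splits the remaining term.
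\end{proof}

\begin{lemma}\label{basic}
The function $\cE$ is continuous, subadditive and strictly decreasing on $[0,+\infty)$. It satisfies $\cE(M)\le-cM^{1/(1-s)}$ for $M\le1$, and
\[
\om_*:=-\lim_{M\to+\infty}\frac{2\cE(M)}M=\sup_{M>0}\frac{-2\cE(M)}{M}\in(0,+\infty).
\]
\end{lemma}

\begin{proof}
Fix $\varphi\in H^1$ with $\|\varphi\|_2=1$. For $\lambda>0$,
\[
E\big(\sqrt M\lambda\varphi(\lambda\,\cdot)\big)\le C(1+M^2)M\lambda^2-cM^{1+s}\lambda^{2s}.
\]
Optimizing in $\lambda$ gives $\cE(M)<0$ and the bound for $M\le 1$. We already know that $\cE(M)\ge-CM$. By \eqref{H1} and \eqref{apriori}, almost minimizers are bounded in $H^1$, locally uniformly in $M$. Multiplying them by constants gives the continuity. Subadditivity follows from Lemma \ref{split} applied to $u+v(\cdot-x_k)$ with $|x_k|\to\infty$. It implies the strict monotonicity and, by Fekete's lemma, the last assertion.
\end{proof}

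We end this section with the exact rate of decay of solutions. They are complex valued, so the lower bound does not follow from the maximum principle. We use instead an energy function in the style of Kato \cite{Kato}.

\begin{proposition}\label{decay}
Let $u\ne0$ be a critical point of $I_\om$. Then $u\in W^{2,q}(\R^2)$ for $2\le q<\infty$, so $u\in C^1$. If $\om=\kappa^2$ with $\kappa>0$, then for each $\e>0$,
\[
|u(x)|+|\n u(x)|\le C_\e e^{-(\kappa-\e)|x|},\qquad \max_{|x|=R}|u|\ge e^{-(\kappa+\e)R}\quad\hbox{for all large }R .
\]
\end{proposition}

\begin{proof}
Put $A=A_u$ and $j=\im(\bar uD_Au)$. The equation for $u$ is
\[
-D_A\cdot D_Au+(\om+V)u=0,\qquad V=A_0-|u|^{p-1},\qquad A_0=-2(K_1*j_1+K_2*j_2).
\]
We have $A\in L^\infty$, $\dv A=0$ and $A_0\in L^4$, so $u\in H^2$. Then $j\in L^{3/2}\cap L^3$, so $V$ is continuous and vanishes at infinity. Hence $u\in W^{2,q}$ and $A\in C^2$.

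Let $\om>0$. Kato's inequality $\Delta|u|\ge(\om+V)|u|$, the comparison principle and interior estimates give the upper bound. The equation implies $\dv j=0$, and so $j=-\n^\perp A_0$. Thus $V$ decays exponentially.

For the lower bound, let $w=\sqrt r\,e^{i\chi}u$ with $\chi(x)=\int_0^1A(tx)\cdot x\,dt$. We regard $w$ as a function of $r$ with values in $L^2(S^1)$, whose norm we denote by $\|\cdot\|$. Then
\[
w''=\frac{L^2w}{r^2}+\Big(\om-\frac1{4r^2}+V\Big)w,\qquad L=-i\partial_\theta+a,\qquad a(r,\theta)=\frac12\int_0^rt|u(t,\theta)|^2dt .
\]
Set $H=\|w\|^2$ and $Y=r^{-2}\|Lw\|^2$. For large $r$,
\begin{equation}\label{conv}
\tfrac12H''=\|w'\|^2+Y+\big(\om+O(r^{-2})\big)H .
\end{equation}
So $H$ is convex for large $r$, and it tends to zero. It cannot vanish there: otherwise $u=0$ outside a disc, which contradicts unique continuation for the inequality $|\Delta u|\le C(|u|+|\n u|)$. Define
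\[
\cN=-\frac{H'}{2H}\ge0,\qquad X=\frac{\|w'\|^2}H-\cN^2\ge0,\qquad F=\|w'\|^2-Y-\Big(\om-\frac1{4r^2}\Big)H .
\]
By \eqref{conv},
\begin{equation}\label{ric}
\cN'=\cN^2-\om-X-\frac YH+O(r^{-2})=\frac FH-2X+O(r^{-2}).
\end{equation}
Since $V$ and $\partial_ra$ decay exponentially,
\[
F'=\frac{2Y}r-\frac H{2r^3}+2\re\langle Vw,w'\rangle-\frac2{r^2}\re\langle Lw,(\partial_ra)w\rangle\ge\frac{2Y}r-\frac C{r^3}H'' .
\]
We integrate this from $r$ to infinity and insert the result in \eqref{ric}:
\[
\cN'+2X+\frac2{H(r)}\int_r^\infty\frac{Y(t)}t\,dt\le\frac C{r^2}(1+\cN).
\]
Hence $\cN$ is bounded and has a limit, and the last two terms on the left are integrable at infinity. As $\cN$ is bounded, $H(r)\le CH(t)$ for $t-1\le r\le t$. Fubini's theorem then shows that $Y/(rH)$ is integrable at infinity. Integrating the first identity of \eqref{ric} against $dr/r$, we see that $\int^\infty(\cN^2-\om)\,dr/r$ converges. Therefore $\cN\to\kappa$ and $H(r)=e^{-(2\kappa+o(1))r}$.
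\end{proof}

\section{Proof of Theorem \ref{teo1}}

We first show that two ground states attract each other.

\begin{proposition}\label{bind}
Let $u_1,u_2$ be ground states of masses $M_1,M_2>0$, and assume that $u_1$ has positive frequency. Then $\cE(M_1+M_2)<\cE(M_1)+\cE(M_2)$.
\end{proposition}

\begin{proof}
Suppose that equality holds. By subadditivity, the function
\[
t\mapsto E\big(\sqrt{1+t/M_1}\,u_1\big)+E\big(\sqrt{1-t/M_2}\,u_2\big)
\]
has a minimum at $t=0$. Hence $u_1$ and $u_2$ have the same frequency $\kappa^2$, with $\kappa>0$.

\medskip\noindent{\bf Step 1:} The test functions.

Fix a small $\e>0$ and let $R\to\infty$. Put $\xi_1=(-R,0)$, $\xi_2=(R,0)$ and $r_k=|x-\xi_k|$. By Proposition \ref{decay}, after rotating and translating each $u_k$ we have
\begin{equation}\label{tails}
|u_k|+|\n u_k|\le Ce^{-(\kappa-\e)r_k},\qquad|u_k(0)|\ge e^{-(\kappa+\e)R}.
\end{equation}
Set $\gamma=e^{-2(\kappa-2\e)R}$. Since $r_1+r_2\ge2R$,
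\begin{equation}\label{small}
e^{-(\kappa-\e)(r_1+r_2)}\quad\hbox{and}\quad e^{-(\kappa-\e)r_k}\mathbf 1_{\{r_k\ge2R-2\}}\quad\hbox{are }O(\gamma)\hbox{ in }L^1\cap L^\infty .
\end{equation}
Let $B_k=B(\xi_k,2R-1)$. Take $\chi_k\in C_c^\infty(B_k;[0,1])$ with $|\n\chi_k|\le2$ and $\chi_k=1$ for $r_k\le2R-2$. Define
\[
a_k(\xi_k+y)=-\frac{y^\perp}2\int_1^\infty t\,|u_k(\xi_k+ty)|^2dt .
\]
For $r_k\ge1$ we have $\curl a_k=\frac12|u_k|^2$ and $|a_k|\le Ce^{-2(\kappa-\e)r_k}$. Therefore $A_{u_2}-a_2=\n\vartheta_2$ in $B_1$, and $A_{u_1}-a_1=\n\vartheta_1$ in $B_2$. We set
\[
\phi_1=e^{-i\vartheta_2}\chi_1u_1,\qquad\phi_2=e^{-i\vartheta_1}\chi_2u_2,\qquad U_\pm=\phi_1\pm\phi_2 .
\]
We choose the additive constant in $\vartheta_1$ so that $\sigma=2\re(\bar\phi_1\phi_2)$ has zero integral. By \eqref{small}, in $L^1\cap L^\infty$,
\begin{equation}\label{dens}
\sigma=O(\gamma),\qquad|U_\pm|^2=|u_1|^2+|u_2|^2\pm\sigma+O(\gamma^2).
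\end{equation}
In particular $\|U_\pm\|_2^2=M_1+M_2+O(\gamma^2)$.

\medskip\noindent{\bf Step 2:} The kinetic energy.

Let $\tilde D=\n+i(A_{u_1}+A_{u_2})$. Then $\tilde D\phi_1=e^{-i\vartheta_2}(D_{A_{u_1}}+ia_2)(\chi_1u_1)$, and similarly for $\phi_2$. By \eqref{tails} and \eqref{small},
\[
|\tilde D\phi_k|\le Ce^{-(\kappa-\e)r_k},\qquad\int|\tilde D\phi_k|^2=T(u_k)+O(\gamma^2).
\]
By \eqref{hls} and \eqref{dens}, $A[\sigma]=O(\gamma)$ and $A_{U_\pm}=A_{u_1}+A_{u_2}\pm A[\sigma]+O(\gamma^2)$ in $L^\infty$. Hence
\[
T(U_\pm)=\int|\tilde D\phi_1\pm\tilde D\phi_2|^2\pm2\int A[\sigma]\cdot\im\big(\bar\phi_1\tilde D\phi_1+\bar\phi_2\tilde D\phi_2\big)+O(\gamma^2).
\]
The terms of order $\gamma$ cancel in the average:
\[
\tfrac12\big(T(U_+)+T(U_-)\big)=T(u_1)+T(u_2)+O(\gamma^2).
\]

\medskip\noindent{\bf Step 3:} Conclusion.

By the convexity of $t\mapsto t^{1+s}$,
\[
\frac{|U_+|^{p+1}+|U_-|^{p+1}}2\ge\big(|\phi_1|^2+|\phi_2|^2\big)^{1+s}\ge|\phi_1|^{p+1}+|\phi_2|^{p+1}+(2^{1+s}-2)\min_k|\phi_k|^{p+1}.
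\]
By \eqref{tails}, both $|\phi_k|$ exceed $\frac12e^{-(\kappa+\e)R}$ on the disc $|x|\le ce^{-2\e R}$. The functions $U_\pm$ are bounded in $H^1$ by \eqref{H1}, so normalizing their mass changes their energy by $O(\gamma^2)$. We obtain
\[
\cE(M_1+M_2)\le\cE(M_1)+\cE(M_2)+Ce^{-4(\kappa-2\e)R}-ce^{-4\e R-(p+1)(\kappa+\e)R}.
\]
Since $p+1<4$, this is a contradiction for $\e$ small and $R$ large.
\end{proof}

The next result will show that the frequency is positive. Its proof changes the mass only in an outer layer, so that the gauge potential is unchanged in the bulk.

\begin{proposition}\label{concave}
In the sense of distributions, $\cE''(M)\le C(M^{-1}+M^{-1/3})$ on $(0,+\infty)$.
\end{proposition}

\begin{proof}
Let $u\in C_c^\infty$ have mass $M$ and $E(u)\le0$. Put $\rho=|u|^2$, $L=M^{1/6}$ and
\[
S_1=\int_\R\min\Big\{L,\int_\R\rho\,dx_1\Big\}dx_2,\qquad S_2=\int_\R\min\Big\{L,\int_\R\rho\,dx_2\Big\}dx_1 .
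\]
After a rotation we may assume that $S:=S_1\ge S_2$. We claim that
\begin{equation}\label{S}
S\ge c\min\{M,M^{2/3}\}.
\end{equation}
Indeed, suppose $S\le M/4$. The horizontal and vertical lines on which $\rho$ has integral at most $L$ carry a mass at most $M/2$. The remaining mass lies in a product set of area at most $S^2/L^2$. By the Cauchy--Schwarz inequality and \eqref{apriori}, $M^2/4\le CMS^2/L^2$. This proves \eqref{S}.

Define
\[
y(x)=\int_{x_1}^\infty\rho(t,x_2)\,dt,\qquad\chi=\Big(1-\frac yL\Big)_+,\qquad a=\Big(0,\ \frac12\int_{-\infty}^{x_1}(\chi\rho)(t,x_2)\,dt\Big).
\]
Then $\curl a=\frac12\chi\rho$ and $|a|\le L$, and $a=0$ where $y\ge L$. Moreover,
\[
\int_{\{y<L\}}\rho=S,\qquad\frac S2\le\int\chi\rho\le S,\qquad\int\rho|a|^2\le L^2S .
\]
By the Cauchy--Schwarz inequality, $|\n y|^2\le4y\int_\R|\n|u||^2(t,x_2)\,dt$. The set $\{y<L\}$ carries a mass at most $L$ on each horizontal line, so
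\[
\int\rho|\n\chi|^2\le4\int|\n|u||^2\le CM .
\]
For $|\e|\le\frac12$ let $f=\sqrt{1+\e\chi}$. We apply Lemma \ref{gauge} to $fu$ and $A_u+\e a$. It gives a function with mass $M+\e\int\chi\rho$ and energy
\[
\frac12\int\Big|fD_{A_u}u+\frac{\e\n\chi}{2f}u+i\e fau\Big|^2-\frac1{p+1}\int f^{p+1}|u|^{p+1}.
\]
By the above estimates and \eqref{apriori}, the second derivative of this expression in $\e$ is at most $C(M+L^2S)$. Hence, for $|\tau|\le S/4$,
\[
\cE(M+\tau)+\cE(M-\tau)-2E(u)\le C\tau^2\Big(\frac M{S^2}+\frac{L^2}S\Big)\le C\tau^2\big(M^{-1}+M^{-1/3}\big).
\]
It remains to let $E(u)\to\cE(M)$ and then $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
We argue in two steps.

\medskip\noindent{\bf Step 1:} The set $\cZ$.

A ground state $u$ is stationary under the dilations $\lambda u(\lambda\,\cdot)$, so $T(u)=\frac{p-1}{p+1}\int|u|^{p+1}$. Together with $I_\om'(u)[u]=0$ and \eqref{H1}, this gives
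\[
\om\|u\|_2^2=\frac1sT(u)-2\int A_u\cdot\im(\bar uD_{A_u}u)\ge\Big(\frac1s-C\|u\|_2^2\Big)T(u).
\]
Thus there is $c_0>0$ such that all ground states of mass less than $c_0$ have positive frequency.

By Proposition \ref{concave}, $\cE$ is the sum of a concave function and a $C^2$ function. So $\mu(M)=-2\cE'(M^-)$ is well defined, nonnegative and lower semicontinuous. For $0<\tau\le M/2$,
\[
\cE(M)-\cE(\tau)\le\cE(M-\tau)\le\cE(M)+\tfrac12\mu(M)\tau+C\big(M^{-1}+M^{-1/3}\big)\tau^2 ,
\]
and therefore
\[
\mu(M)\ge-\frac{2\cE(\tau)}\tau-C\big(M^{-1}+M^{-1/3}\big)\tau .
\]
Taking $\tau=1$, we get $\mu(M)>0$ for all large $M$. If $p<2$, then $s/(1-s)<1$, while $-\cE(\tau)/\tau\ge c\tau^{s/(1-s)}$ for $\tau\le1$. In this case a small $\tau$ gives $\mu(M)>0$ for all $M$.

We define $\cZ=\{M\ge c_0:\mu(M)=0\}$. This set is compact, and it is empty if $p<2$. It contains no interval because $\cE$ is strictly decreasing.

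\medskip\noindent{\bf Step 2:} Compactness and stability.

Let $M\notin\cZ$ and let $u_k$ be a minimizing sequence. It is bounded in $H^1$, and $\|u_k\|_{p+1}\ge c$ because $\cE(M)<0$. By Lions' lemma \cite[Lemma I.1]{Lions}, $u_k\rightharpoonup u\ne0$ after translations and along a subsequence. Let $M_1=\|u\|_2^2$ and $v_k=u_k-u$. By Lemmas \ref{split} and \ref{basic},
\[
\cE(M)=E(u)+\lim E(v_k)\ge\cE(M_1)+\cE(M-M_1)\ge\cE(M).
\]
So $u$ is a ground state and $E(v_k)\to\cE(M-M_1)$. Let $\om$ be the frequency of $u$. As $\tau\to0^+$,
\[
\cE(M-\tau)\le E\big(\sqrt{1-\tau/M_1}\,u\big)+\cE(M-M_1)=\cE(M)+\tfrac12\om\tau+o(\tau).
\]
Hence $\om\ge\mu(M)$. By Step 1, $\om>0$, whether $M<c_0$ or $M\ge c_0$.

Suppose that $M_1<M$. The same argument, applied to $v_k$, gives a ground state of mass $M_2>0$ such that
\[
\cE(M)=\cE(M_1)+\cE(M_2)+\cE(M-M_1-M_2).
\]
This contradicts Proposition \ref{bind} and subadditivity. So $M_1=M$. Then $v_k\to0$ in $L^2\cap L^{p+1}$ and $T(v_k)\to0$, and $v_k\to0$ in $H^1$ by \eqref{H1}. This proves (i).

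Assertion (ii) follows as in \cite{CL}. If it failed, there would be solutions $\phi_k$ and times $t_k$ such that $\phi_k(0)$ approaches $\mathcal G_M$ and $\phi_k(t_k)$ stays away from it. By the conservation laws, $\sqrt M\phi_k(t_k)/\|\phi_k(t_k)\|_2$ would be a minimizing sequence, contradicting (i).
\end{proof}

\section{Proof of Theorems \ref{teo2}, \ref{teo3}}

We begin by rewriting the functional. Let $\rho_B=(2s/(1+s))^{1/(1-s)}$, so that $s\om_B=\frac12(1-s)\rho_B$. For $q\ge0$ define
\[
W_s(q)=\frac{sq+1-s-q^s}{s(1-s)}=\int_1^q(q-t)\,t^{s-2}dt\ge0 .
\]
If $\om=(1-s\Lambda)\om_B$ and $\rho=|u|^2$, a direct computation gives
\begin{equation}\label{ident}
2I_\om(u)=T(u)-\frac12\int\rho^2+s\om_B\int\rho\,\big(W_s(\rho/\rho_B)-\Lambda\big).
\end{equation}
With $\Lambda=0$, \eqref{bog} shows that $I_{\om_B}\ge0$, and so $\om_*\le\om_B$. We will prove that \eqref{ident} is nonnegative for $\Lambda=0.074$ in the absence of vortices, and that a vortex lattice makes it negative for $\Lambda=0.071$.

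The first lemma is an integrated form of the Fiala--Hartman inequality, for a metric that may degenerate.

\begin{lemma}\label{parallel}
Let $U$ be a smooth bounded connected open set with $n$ holes. Let $\nu=(n-1)_+$ and $0\le\rho\in C_c^\infty(U)$. Then there is a Lipschitz function $d\ge0$ on $\R^2$, vanishing outside $U$, such that $|\n d|\le\rho$ and
\begin{equation}\label{fiala}
-\int h'(d)\rho^2\le\int h(d)|\n\rho|+2\pi\nu\int_0^\infty h(t)\,dt\qquad\hbox{for all }0\le h\in C_c^1(\R).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\e>0$ and set $G=\rho+\e$. Let $d$ be the signed distance to $\partial U$ in the metric $G|dx|$, positive in $U$. Near $\partial U$ it is $\e$ times the Euclidean signed distance, hence smooth. The distance to a closed set in a smooth Riemannian metric is locally semiconcave outside that set \cite{MM}. So, in a neighborhood of $\bar U$, we have $|\n d|=G$ a.e.\ and $D^2d\le C\,{\rm Id}$ as measures. In particular $|D^2d|\le C'-C''\Delta d$ for some $C',C''>0$.

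Let $d_k=d*\varphi_k$, where $\varphi_k=k^2\varphi(k\,\cdot)$ and $\varphi$ is the standard mollifier, positive on the unit disc. Then $D^2d_k\le C\,{\rm Id}$ on $\bar U$.

We claim that $d_k$ has no local minimum in $U$ for large $k$. Otherwise there are such points $x_k\to x_0$ along a subsequence. Since $\Delta d_k(x_k)\ge0$, we have $(|D^2d|*\varphi_k)(x_k)\le C'$. So the bounded fields $P_k(y)=\n d(x_k+y/k)$ satisfy $\int\varphi\,|DP_k|\le C'/k$. A subsequence then converges in $L^1$ of the unit disc to a constant vector, whose length is $G(x_0)>0$. This contradicts $\int\varphi P_k=\n d_k(x_k)=0$.

Assume first that $\supp h\subset(0,+\infty)$, and let $k$ be large. For a regular value $t\in\supp h$ of $d_k$, let $U_t=\{x\in U:d_k(x)>t\}$. By the claim, each hole of $U_t$ contains a hole of $U$. Hence the Euler characteristic of $U_t$ is at least $-\nu$. Let ${\bf n}_k=\n d_k/|\n d_k|$, with ${\bf n}_k=0$ at critical points. The Gauss--Bonnet theorem gives
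\[
\int_{\partial U_t}\dv{\bf n}_k\le2\pi\nu .
\]
Now $|\n d_k|\dv{\bf n}_k=\Delta d_k-D^2d_k({\bf n}_k,{\bf n}_k)$ where $\n d_k\ne0$, and $D^2d_k=0$ a.e.\ where $\n d_k=0$. By an integration by parts and the coarea formula,
\[
-\int_Uh'(d_k)|\n d_k|^2=\int_Uh(d_k)\Delta d_k\le\int_Uh(d_k)\,D^2d_k({\bf n}_k,{\bf n}_k)+2\pi\nu\int_0^\infty h .
\]
Almost everywhere, $\n d_k\to\n d$, and $D^2d_k$ tends to the absolutely continuous part $D_a^2d$ of $D^2d$. Differentiating $|\n d|^2=G^2$ gives $D_a^2d\,\n d=G\n G$. So $D^2d_k({\bf n}_k,{\bf n}_k)\to\n G\cdot\n d/G\le|\n\rho|$ a.e. These functions are uniformly bounded from above, and Fatou's lemma yields
\[
-\int_Uh'(d)\,G^2\le\int_Uh(d)|\n\rho|+2\pi\nu\int_0^\infty h .
\]
For general $h$ we cut off near $t=0$. This adds the term $\e\,h(0)\,{\rm length}(\partial U)$ to the right-hand side. Finally, let $\e\to0$. The functions $d_+$ are equi-Lipschitz, and any uniform limit of them has the required properties.
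\end{proof}

We can now improve the Bogomolny inequality. Where $u\ne0$ we set
\[
v=A_u+\im\frac{\n u}{u},\qquad\hbox{so that}\qquad|D_{A_u}u|^2=|\n|u||^2+|u|^2|v|^2 .
\]
We say that a hole is \emph{negative} if $u$ has negative degree along its boundary.

\begin{proposition}\label{fund}
Let $u\in H^1$ be continuous. Let $\Omega$ be a smooth bounded connected open set, with $u\ne0$ on $\bar\Omega$, which has $n$ negative holes. Let $w\in C_c^\infty(\Omega)\setminus\{0\}$ satisfy $0\le w\le|u|$, and put
\[
\nu=(n-1)_+,\qquad\rho=w^2,\qquad M=\int\rho,\qquad\cT=\int|\n w|^2+w^2|v|^2 .
\]
Then $2\cT\ge\int\rho^2$. Moreover, there is a function $m:\Omega\to[0,1]$, uniformly distributed with respect to the probability measure $M^{-1}\rho\,dx$, such that
\begin{equation}\label{improved}
2\cT\ge\int\Big(\frac34+\frac76m^2-C_0\frac\nu M\Big)\rho^2 ,
\end{equation}
where $C_0$ is a universal constant.
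\end{proposition}

\begin{proof}
Let $g=|\n\rho|/\rho$ on $\{\rho>0\}$, so that $\cT=\int\rho(\frac14g^2+|v|^2)$. Let $U$ be the union of $\Omega$ and those of its holes which are not negative. Then $U$ has $n$ holes.

\medskip\noindent{\bf Step 1:} A flux inequality.

Let $\psi\ge0$ be Lipschitz, locally constant outside $\supp\rho$, and zero outside $U$. By Stokes' theorem,
\[
-\int\n^\perp\psi\cdot v=\frac12\int\psi|u|^2+2\pi\sum_H\psi|_H\,\deg(u,\partial H),
\]
where $H$ runs over the holes of $\Omega$. (For the term $\im(\n u/u)$, mollify $u$ first.) All terms of the sum are nonnegative, so
\begin{equation}\label{flux}
\int|\n\psi|\,|v|\ge\frac12\int\psi\rho .
\end{equation}
The choice $\psi=\rho$ gives
\begin{equation}\label{a1}
\cT\ge\int\rho\,g|v|\ge\frac12\int\rho^2 .
\end{equation}

\medskip\noindent{\bf Step 2:} Two inequalities along the parallels.

Let $d$ be given by Lemma \ref{parallel}. Denote by $J$, $\ell$ and $\Gamma$ the images under $d$ of the measures $\rho^2dx$, $\rho\,dx$ and $|\n\rho|\,dx$. They have compact support in $[0,+\infty)$, and \eqref{fiala} says that
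\begin{equation}\label{dJ}
J'\le\Gamma+2\pi\nu\,\mathbf 1_{\{t>0\}}\qquad\hbox{in }\mathcal D'(\R).
\end{equation}
So $J'$ is a measure, and $J$ is a function of bounded variation. It follows that the preimage under $d$ of a null set meets $\{\rho>0\}$ in a null set. In particular $\ell,\Gamma\in L^1(\R)$. Define
\[
\bar m(t)=\frac1M\int_t^\infty\ell,\qquad m=\bar m(d),\qquad z=\frac{J(d)}M .
\]
Since $\bar m$ is continuous, $m$ is uniformly distributed with respect to $M^{-1}\rho\,dx$.

Take $\psi=\Psi(d)$ in \eqref{flux}, where $\Psi(t)=M^{-1}\int_0^t\bar mJ$. Then $|\n\psi|\le\rho\,mz$, and $\int\psi\rho=\int\Psi\ell\,dt=\int\bar m^2J\,dt$. Hence
\begin{equation}\label{a2}
\int\rho\,mz|v|\ge\frac12\int m^2\rho^2 .
\end{equation}
Next, let $\eta\in C^1([0,1])$ be nonnegative. The function $\eta(\bar m)J^2$ has bounded variation and compact support, so its derivative has total integral zero. Since $J\ge0$, the product rule and \eqref{dJ} give
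\[
0\le\int\Big(2\eta(\bar m)J\,(\Gamma+2\pi\nu)-\frac1M\eta'(\bar m)J^2\ell\Big)dt .
\]
Dividing by $2M$, we can write this as
\begin{equation}\label{a3}
\int\rho\,\eta(m)zg\ge\frac12\int\rho\,\eta'(m)z^2-\frac{2\pi\nu}M\int\eta(m)\rho^2 .
\end{equation}

\medskip\noindent{\bf Step 3:} Choice of $\eta$ and conclusion.

The polynomial $y(t)=1-t^2-\frac5{54}t^4+\frac1{10}t^6$ decreases on $[0,1]$ from $1$ to $\frac1{135}$. On that interval,
\[
-y''-\Big(2+\frac{28}9t^2\Big)y=t^4\Big[\frac19-\Big(2+\frac{28}9t^2\Big)\Big(\frac{t^2}{10}-\frac5{54}\Big)\Big]\ge t^4\Big[\frac19-\frac{46}{9\cdot135}\Big]\ge0 .
\]
So $\eta=-y'/y-2t$ satisfies $\eta(0)=0$ and
\[
\eta'\ge(\eta+2t)^2+\frac{28}9t^2=\eta^2+4t\eta+\frac{64}9t^2 .
\]
In particular $\eta\ge0$. Completing squares, for all real $\alpha,\beta$ we have
\[
\frac{g^2}4+|v|^2-\frac34g|v|=\Big(|v|-\frac38g\Big)^2+\frac7{64}g^2\ge2\alpha|v|+\beta g-\frac{16}7\Big(\alpha^2+\frac32\alpha\beta+\beta^2\Big).
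\]
We take $\alpha=\frac7{12}mz$ and $\beta=\frac7{32}\eta(m)z$. The differential inequality for $\eta$ gives
\[
\frac{g^2}4+|v|^2\ge\frac34g|v|+\frac76mz|v|+\frac7{32}\Big(\eta(m)zg-\frac12\eta'(m)z^2\Big).
\]
Multiply by $\rho$, integrate, and use \eqref{a1}, \eqref{a2} and \eqref{a3}. This proves \eqref{improved} with $C_0=\frac{7\pi}8\eta(1)$.
\end{proof}

\begin{proposition}\label{lower}
For every continuous $u\in H^1$ and every $\delta\ge0$,
\[
I_{\om_v}(u)\ge-C\big(n_\delta(u)-1\big)_+-\delta^s\int\big(|u|^2+|u|^4\big),
\]
where $C$ depends only on $p$.
\end{proposition}

\begin{proof}
We first treat a connected set and then add up the components.

\medskip\noindent{\bf Step 1:} In the setting of Proposition \ref{fund},
\[
\mathcal F(w):=\cT+\om_v\int w^2-\frac2{p+1}\int w^{p+1}\ge-C\nu .
\]

As in \eqref{ident},
\[
\mathcal F(w)=\cT-\frac12\int\rho^2+s\om_B\int\rho\,\big(W_s(\rho/\rho_B)-0.074\big)\ge-\om_BM .
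\]
This proves the claim if $C_0\nu>10^{-4}M$. Assume the contrary, and put $b(t)=\frac76t^2-\frac14$. Taking a convex combination of the two inequalities in Proposition \ref{fund}, we get
\[
\cT-\frac12\int\rho^2\ge\frac{1-s}2\int\big(b(m)-10^{-4}\big)\rho^2=s\om_B\int\rho\,\big(b(m)-10^{-4}\big)\frac\rho{\rho_B}.
\]
For $b>-1$ define
\[
\Phi(b)=\min_{q\ge0}\big(W_s(q)+bq\big)=\int_0^b\big(1+(1-s)t\big)^{-\frac1{1-s}}dt,\qquad\hbox{so that}\quad e^{-b}\le\Phi'(b)\le\frac1{1+b}.
\]
Since $m$ is uniformly distributed and $\Phi'\le2$ on $[-\frac12,+\infty)$,
\begin{equation}\label{F}
\mathcal F(w)\ge s\om_BM\Big(\int_0^1\Phi(b(t))\,dt-0.0742\Big).
\end{equation}

We claim that $\Phi(b)\ge5b/(5+3b)$ on $[-\frac14,1]$. On $[-\frac14,0]$ this follows from $\Phi(0)=0$ and $\Phi'(b)\le1/(1+b)\le25/(5+3b)^2$. On $[0,1]$ we have $\Phi(b)\ge1-e^{-b}$, so it suffices to check that $b+\log\frac{5-2b}{5+3b}\ge0$. This function vanishes at $0$, increases up to $b=\frac56$, and then decreases to $1-\log\frac83>0$. The claim follows, and it gives
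\[
\int_0^1\Phi(b(t))\,dt\ge\frac53\Big(1-\int_0^1\frac{20\,dt}{17+14t^2}\Big)=\frac53\Big(1-\frac{20}{\sqrt{238}}\arctan\sqrt{\frac{14}{17}}\,\Big)>0.0743 .
\]
By \eqref{F}, $\mathcal F(w)\ge0$.

\medskip\noindent{\bf Step 2:} Conclusion.

Let $w\in C_c^\infty(\{|u|>\delta\})$ with $0\le w\le|u|$. Choose a smooth bounded open set which contains $\supp w$ and whose closure lies in $\{|u|>\delta\}$. Let $\Omega_j$ be its components, and let $n_j$ be the number of negative holes of $\Omega_j$.

Any two of these negative holes are nested or disjoint. Together with $\R^2$ as a root, they form a tree under inclusion. A hole that strictly contains one hole of $\Omega_j$ contains all of them, so the negative holes of $\Omega_j$ have the same parent. In a finite rooted tree, the sum over all vertices of $(\hbox{number of children}-1)_+$ is the number of leaves minus one. The holes that are leaves are disjoint vortices at level $\delta$. Therefore
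\[
\sum_j(n_j-1)_+\le\big(n_\delta(u)-1\big)_+ .
\]
Applying Step 1 on each $\Omega_j$, we obtain $\mathcal F(w)\ge-C(n_\delta(u)-1)_+$.

Such functions $w$ approximate $(|u|-\delta)_+$ in $H^1$: cut off $(|u|-\delta-\e)_+$ at infinity and mollify. In the limit,
\[
I_{\om_v}(u)+\frac1{p+1}\int\Big(|u|^{p+1}-(|u|-\delta)_+^{p+1}\Big)\ge-C\big(n_\delta(u)-1\big)_+ .
\]
The second term on the left is at most $\int\min\{|u|^{p+1},\delta|u|^p\}\le\delta^s\int|u|^{2+s}$. This concludes the proof.
\end{proof}

We now construct the competitor with many vortices.

\begin{lemma}\label{lattice}
If $\om=(1-0.071\,s)\om_B$, then $I_\om$ takes negative values.
\end{lemma}

\begin{proof}
We use an elliptic function that is branched over a regular tetrahedron.

\medskip\noindent{\bf Step 1:} An average on the sphere.

Let $e_1,\dots,e_4\in S^2$ be the points $(\pm1,\pm1,\pm1)/\sqrt3$ with an even number of minus signs. For $\xi\in S^2$ define $q(\xi)\ge0$ by
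\[
q^2=3\prod_{k=1}^4(1-\xi\cdot e_k)=\frac43(X-Y),
\]
where $X=1-\xi_1^2\xi_2^2-\xi_2^2\xi_3^2-\xi_3^2\xi_1^2$ and $Y=2\sqrt3\,\xi_1\xi_2\xi_3$. Denoting by $\langle\cdot\rangle$ the mean over $S^2$, we claim that
\begin{equation}\label{mean}
\langle W_s(q)\rangle\le0.0708 .
\end{equation}
The integral formula for $W_s$ shows that it is convex in $s\in[0,1]$. So it suffices to consider $W_0(q)=q-1-\log q$ and $W_1(q)=q\log q-q+1$.

We have $\langle\xi_1^2\xi_2^2\rangle=\frac1{15}$, $\langle\xi_1^2\xi_2^2\xi_3^2\rangle=\frac1{105}$ and $\langle\xi_1^4\xi_2^4\xi_3^2\rangle=\frac1{1155}$. Also, $\xi\cdot e_k$ is uniformly distributed in $[-1,1]$. Hence
\[
\langle X\rangle=\frac45,\quad\langle Y^2\rangle=\frac4{35},\quad\frac{\langle XY^2\rangle}{\langle Y^2\rangle}=\frac8{11},\quad\langle q^2\rangle=\frac{16}{15},\quad-\langle\log q\rangle=2-\frac{\log48}2<0.0645 .
\]
Comparing second derivatives, we see that $W_1(q)\le\frac14(q^2-1-2\log q)$. Thus $\langle W_1(q)\rangle<0.049$.

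Next, $X$ is even in $\xi$, $Y$ is odd, and $\frac12(\sqrt{X+Y}+\sqrt{X-Y})\le\sqrt X-\frac18Y^2X^{-3/2}$. We apply Jensen's inequality to both terms, with the weight $Y^2$ in the second:
\[
\langle q\rangle\le\frac2{\sqrt3}\Big(\sqrt{\frac45}-\frac1{70}\Big(\frac{11}8\Big)^{3/2}\Big)<1.0063 .
\]
So $\langle W_0(q)\rangle<0.0063+0.0645$, and \eqref{mean} is proved.

\medskip\noindent{\bf Step 2:} The periodic field.

Identify $\R^2$ with $\C$, and let $\alpha_k\in\C$ be the stereographic projection of $e_k$. For $\lambda>0$, let $f$ be a nonconstant elliptic function with $(f')^2=\lambda\prod_k(f-\alpha_k)$. Let $\xi(x)\in S^2$ be the point that projects to $f(x)$, and put
\[
\rho=\frac{8|f'|^2}{(1+|f|^2)^2}.
\]
Since $1-\xi\cdot e_k=2|f-\alpha_k|^2(1+|f|^2)^{-1}(1+|\alpha_k|^2)^{-1}$, we can choose $\lambda$ so that $\rho=\rho_B\,q(\xi)$. The measure $\frac12\rho\,dx$ is the pull-back under $\xi$ of the area of $S^2$. Hence, on a period cell $Q$,
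\begin{equation}\label{cell1}
\int_Q\rho\,W_s(\rho/\rho_B)=\langle W_s(q)\rangle\int_Q\rho .
\end{equation}
Write $f=f_1/f_2$, where $f_1,f_2$ are entire and have no common zero. Set
\[
\phi=\sqrt8\ \frac{\overline{f_1'f_2-f_1f_2'}}{|f_1|^2+|f_2|^2},\qquad\tilde A=\n^\perp\log\big(|f_1|^2+|f_2|^2\big).
\]
These are smooth, $|\phi|^2=\rho$ and $\curl\tilde A=\frac12\rho$. Away from the zeros of $\phi$ we have $\tilde A+\im(\n\phi/\phi)=-\n^\perp\log|\phi|$ and $-\Delta\log\rho=\rho$. Therefore
\begin{equation}\label{cell2}
|D_{\tilde A}\phi|^2=2|\n|\phi||^2=\frac12(\rho^2+\Delta\rho),\qquad\int_Q|D_{\tilde A}\phi|^2=\frac12\int_Q\rho^2 .
\end{equation}

\medskip\noindent{\bf Step 3:} Truncation.

Take $\chi_R\in C_c^\infty(B(0,R+1);[0,1])$, with $\chi_R=1$ on $B(0,R)$ and $|\n\chi_R|\le2$. The field
\[
a_R(x)=\frac{x^\perp}2\int_0^1t\,\big((\chi_R^2-1)\rho\big)(tx)\,dt
\]
vanishes on $B(0,R)$ and is bounded on $B(0,R+1)$, uniformly in $R$. Moreover $\curl(\tilde A+a_R)=\frac12\chi_R^2\rho$. Let $u_R$ be obtained from $\chi_R\phi$ and $\tilde A+a_R$ by Lemma \ref{gauge}. By \eqref{ident}, \eqref{mean}, \eqref{cell1} and \eqref{cell2},
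\[
2I_\om(u_R)\le s\om_B\,(0.0708-0.071)\int_{B(0,R)}\rho+O(R).
\]
This is negative for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
By Lemma \ref{basic}, $\inf I_\om=\inf_M(\cE(M)+\om M/2)$ equals $-\infty$ if $\om<\om_*$, and $0$ if $\om\ge\om_*$. This proves (i). With Lemma \ref{lattice} it gives $\om_*>(1-0.071s)\om_B$, and we have already seen that $\om_*\le\om_B$.

Suppose that $I_{\om_*}(u)=0$ for some $u$ of mass $M>0$. Then $u$ minimizes $I_{\om_*}$, so it is a ground state of frequency $\om_*>0$. Proposition \ref{bind} gives $\cE(2M)<2\cE(M)=-\om_*M$, which contradicts Lemma \ref{basic}. This proves (ii).

If $\om>\om_*$, then $I_\om(u)\ge\frac12(\om-\om_*)\|u\|_2^2$ and $I_\om(u)\ge\frac14T(u)-C\|u\|_2^2$. So (iii) follows from \eqref{H1}. Assertion (iv) is Proposition \ref{lower} with $\delta=0$.

It remains to prove that $\om_0<\om_v$. We first observe that
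\begin{equation}\label{radial}
n_0(u)\le1\quad\hbox{if $u$ is continuous and $|u|$ is radial about some point $x_0$.}
\end{equation}
Indeed, each vortex contains a zero of $u$. The circle through this zero with center $x_0$ consists of zeros, so it lies inside the vortex. Hence every vortex contains $x_0$.

By (iv) and \eqref{radial}, $I_{\om_v}\ge0$ on all continuous fields $U(r)e^{-iN\theta}\in H^1$. On the other hand, $I_{\om_0}$ is negative at some such field, by \cite[Theorem 1.1]{JPR}. Therefore $\om_0<\om_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}]
Let $u$ be a ground state of mass $M$. It is continuous by Proposition \ref{decay}. For large $M$,
\[
I_{\om_v}(u)=\cE(M)+\frac{\om_v}2M\le-\frac{\om_*-\om_v}4M .
\]
By Proposition \ref{lower} and \eqref{apriori},
\[
C\,n_\delta(u)\ge\Big(\frac{\om_*-\om_v}4-C\delta^s\Big)M .
\]
We fix $\delta>0$ small, depending only on $p$, and obtain the lower bound.

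For the upper bound, let $\rho=|u|^2$ and $j=\im(\bar uD_{A_u}u)$. Consider the field
\[
P=\min\{\rho,\delta^2\}\,v=\min\{1,\delta^2/\rho\}\,j,
\]
which belongs to $W^{1,q}_{loc}$ for all finite $q$. Where $\rho<\delta^2$ we have
\[
\curl P=2\im\big(\overline{D_1u}\,D_2u\big)+\tfrac12\rho^2\ge-|D_{A_u}u|^2 .
\]
Almost everywhere else, $\curl P=\frac12\delta^2\rho\ge0$. If $Z$ is a vortex at level $\delta$, Stokes' theorem gives
\[
\delta^2\Big(2\pi\deg(u,\partial Z)+\frac12\int_Z\rho\Big)=\int_Z\curl P\ge-\int_Z|D_{A_u}u|^2 .
\]
The degree is at most $-1$. Summing over disjoint vortices and using \eqref{apriori}, we get $2\pi\delta^2n_\delta(u)\le T(u)+\frac12\delta^2M\le CM$.

Finally, $n_0(u)\ge n_\delta(u)\ge2$ for large $M$. By \eqref{radial}, $|u|$ is not radial about any point. A constant multiple of a real function has no vortices, so $u$ is not of that form either.
\end{proof}

\end{document}
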